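# A short proof that the gradient of the Brownian maximum has bounded variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trevisan proved that the second Malliavin derivative of $M=\max_{[0,T]}W$ is a Hilbert–Schmidt-valued measure of finite total variation. He gave a formula for it and showed that it lives on paths with at least two maximizers. We give a short proof of all three statements, whose main tools are one-dimensional Gaussian integration by parts and Prokhorov's theorem. The method also gives the exact total variation, $|D^2M|(\Omega)=\mathbb EM=\sqrt{2T/\pi}$.

## 1. Introduction

### Setting

Let $\Omega=C_0([0,T])$ carry the supremum norm and the Wiener measure $\mathbb P$, and let $W_t(\omega)=\omega(t)$. Let $H$ be the space of functions $h(t)=\int_0^th'(s)\,ds$ with $h'\in L^2(0,T)$. Write $\partial_h$ for the derivative in the direction $h$, and
$$\hat h=\int_0^Th'\,dW,\qquad \partial_h^*g=\partial_hg-g\,\hat h .$$
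A *test function* is a smooth cylindrical function $g=f(\ell_1,\dots,\ell_m)$, with $\ell_i\in\Omega^*$ and $f\in C_b^\infty(\mathbb R^m)$.

For a compact interval $I\subseteq[0,T]$, let $M_I=\max_IW$, and let $\sigma_I$ be the first time in $I$ at which this maximum is attained. Put
$$M=M_{[0,T]},\qquad \sigma=\sigma_{[0,T]},\qquad \Delta_t=M_{[t,T]}-M_{[0,t]} .$$
For $0<t<T$, the variable $\Delta_t=(M_{[t,T]}-W_t)-(M_{[0,t]}-W_t)$ is a difference of independent half-normal variables. It therefore has a continuous, positive density $l_t$.

The Malliavin derivative of $M$ is $\nabla M=1_{[0,\sigma)}$, so $\langle\nabla M,k'\rangle=k(\sigma)$ for $k\in H$. By definition, $\nabla M$ is *of bounded variation* ($BV$) if there is an $L^2([0,T]^2)$-valued Borel measure $D^2M$ on $\Omega$, of finite total variation, such that
$$\int_\Omega g\,d\langle D^2M,k'\otimes h'\rangle=-\mathbb E\big[k(\sigma)\,\partial_h^*g\big]\tag{1}$$
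for all $h,k\in H$ and all test functions $g$. A *kernel* of $D^2M$ is a family of real measures $D^2_{s,t}M$ for which the left side of (1) equals
$$\iint k'(s)h'(t)\Big[\int_\Omega g\,dD^2_{s,t}M\Big]\,ds\,dt .$$

**Theorem 1** (Trevisan [9]).

**(a)** *$\nabla M$ is $BV$, and $D^2M$ has a kernel $(D^2_{s,t}M)$.*

**(b)** *For almost every $t\in(0,T)$, for every $h\in H$ and every test function $g$,*
$$\int_0^Th'(s)\Big[\int_\Omega g\,dD^2_{s,t}M\Big]ds
=l_t(x)\,\mathbb E\Big[g\,\big(h(\sigma_{[t,T]})-h(\sigma_{[0,t]})\big)\,\Big|\,\Delta_t=x\Big]\Big|_{x=0}.\tag{2}$$
*The function of $x$ on the right has a continuous version, and this version is the one evaluated at $0$.*

**(c)** *$|D^2M|$ is concentrated on the paths that attain their maximum at least twice. In particular, it is singular with respect to $\mathbb P$.*

### Previous work

The simplest earlier proof that I know is the one in [9]. It replaces $W$ by a random walk and writes the Hessian of the discrete maximum as a sum of perimeter measures of polyhedral faces. It factorizes the measure of each face and evaluates the factors by Sparre Andersen's theorem and a cyclic lemma for bridges. It then estimates a singular double sum and applies a Hilbert-valued version of the $BV$ closure theorem of [2].

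In [9], part (b) is deduced from the chain rule of Pratelli and Trevisan [7]. Part (c) uses quasi-continuous representatives, together with theorems comparing perimeter, codimension-one Hausdorff measure and capacity. Trevisan's earlier preprint [10] develops $BV$-capacities and obtains "exactly twice" in (c).

The general theory of convex functions (see Dudley [4] and, in infinite dimensions, Bogachev and Goldys [3]) gives a scalar measure for each fixed pair $h,k$, as noted in [9]. The difficulty in (a) is the finiteness of the Hilbert–Schmidt variation.

### What is new

We prove Theorem 1 without fluctuation theory, geometric measure theory, capacities, or any theorem about $BV$ functions.

The idea is that a positive matrix has Hilbert–Schmidt norm at most its trace. So for a smooth convex Lipschitz function $f$ and a standard Gaussian vector $X$,
$$\mathbb E\|\nabla^2f(X)\|_{HS}\le\mathbb E\operatorname{tr}\nabla^2f(X)=\mathbb E\langle X,\nabla f(X)\rangle .$$
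For the soft maximum $\frac1n\log\int_0^Te^{nW_t}dt$, the analogue of $\langle X,\nabla f(X)\rangle$ is an average of values of $W$, and so is at most $M$.

This trace computation is known in other contexts. It is used in online learning by Abernethy, Lee, Sinha and Tewari [1], and Ota [6] uses a related identity for near-maximizers. For Gibbs measures it is the usual two-replica integration by parts of spin glass theory [8].

The new step is to regard the trace as a positive measure on triples (path, time, time) and to take its weak limit. A single identity bounds the mass and gives tightness. In the limit both times are maximizers, so (a) and (c) follow together.

The same identity gives the following complement. For $a<b$ define the unit vector
$$e_{ab}=(b-a)^{-1/2}\,1_{[a,b)}\in L^2(0,T),$$
and put $e_{aa}=0$. Let $\tau$ be the last time at which $W$ attains $M$.

**Theorem 2.** *$|D^2M|$-almost every path has exactly two maximizers $\sigma<\tau$, and*
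$$D^2M=(e_{\sigma\tau}\otimes e_{\sigma\tau})\,|D^2M|,\qquad |D^2M|(\Omega)=\mathbb EM=\sqrt{2T/\pi}.$$

The first assertion is due to Trevisan [10, Theorem 5.4]. I am not aware of an earlier statement of the two identities, although the upper bound on the mass can also be obtained by tracking constants in [9]. The proof of Theorem 1 does not use Theorem 2.

## 2. Standard facts

Besides Prokhorov's theorem, we use three textbook facts.

**Integration by parts.** Let $h\in H$, and let $G$ be a Borel function such that $x\mapsto G(\omega+xh)$ is locally Lipschitz for almost every $\omega$. Then $\partial_hG$ exists almost surely. If $G,\partial_hG\in L^2(\mathbb P)$, then
$$\mathbb E[\partial_hG]=\mathbb E[G\,\hat h].\tag{3}$$
To see this, normalize $\|h'\|_2=1$. Condition on $W-\hat h\,h$, which is independent of the standard normal variable $\hat h$, and integrate by parts in one variable.

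**The first derivative.** On each compact interval $I$, almost every path has a unique maximizer, and $\partial_hM_I=h(\sigma_I)$; see [5, §2.1]. By the reflection principle, $\mathbb EM=\sqrt{2T/\pi}$, and $\|W\|_\infty$ has all exponential moments.

**Hölder continuity.** The seminorm
$$q(\omega)=\sup_{s\ne t}\frac{|\omega(t)-\omega(s)|}{|t-s|^{1/4}}$$
has all moments under $\mathbb P$, by Kolmogorov's criterion. The sets $\{q\le R\}$ are compact in $\Omega$, by the Arzelà–Ascoli theorem.

## 3. Existence and concentration: proof of (a) and (c)

For $n\ge1$, consider the random probability density on $[0,T]$
$$p_t=p_t^{(n)}=\frac{e^{nW_t}}{\int_0^Te^{nW_s}\,ds}.$$
Differentiating gives
$$\partial_hp_t=n\,p_t\int_0^T\big(h(t)-h(s)\big)\,p_s\,ds.\tag{4}$$
The bound $p_t\le T^{-1}e^{2n\|W\|_\infty}$ supplies the integrability needed to apply (3) below.

Let $S=\{(a,b):0\le a\le b\le T\}$. Define a positive measure on $\Omega\times S$ by
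$$\mu_n(d\omega\,da\,db)=n\,(b-a)\,p_a(\omega)\,p_b(\omega)\;\mathbb P(d\omega)\,da\,db .$$

### Step 1. The measures $\mu_n$ are bounded and tight

Let $r_t(s)=\min(s,t)$. Then $r_t\in H$, $\hat r_t=W_t$ and $r_t(t)-r_t(s)=(t-s)^+$. By (4),
$$\partial_{r_b}p_b=n\int_0^b(b-a)\,p_ap_b\,da .$$
Let $G\ge0$ be either $q$ or a bounded Lipschitz function on $\Omega$. Applying (3) to $Gp_t$ in the direction $r_t$ gives the key identity
$$\int G\,d\mu_n=\int_0^T\mathbb E\big[G\,\partial_{r_t}p_t\big]\,dt
=\mathbb E\int_0^T\big(G\,W_t-\partial_{r_t}G\big)\,p_t\,dt.\tag{5}$$
We have $W_t\le M$ and $\int_0^Tp_t\,dt=1$. Since $q$ is a seminorm, we also have $|\partial_{r_t}q|\le q(r_t)\le T^{3/4}$. The choices $G=1$ and $G=q$ therefore give
$$\mu_n(\Omega\times S)\le\mathbb EM,\qquad \int q\,d\mu_n\le\mathbb E[qM]+T^{3/4}.$$
The sets $\{q\le R\}\times S$ are compact, so $(\mu_n)$ is tight by Markov's inequality. By Prokhorov's theorem, a subsequence converges weakly to a positive measure $\mu$ of mass at most $\mathbb EM$. From now on $n\to\infty$ along this subsequence.

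### Step 2. Under $\mu$, both $a$ and $b$ are maximizers

Suppose that $\omega_0(t_0)<M(\omega_0)$. By continuity there are $c>0$, an interval $J$ of positive length, and an open neighbourhood $U$ of $(\omega_0,t_0)$ such that $\omega(s)\ge\omega(t)+c$ for all $s\in J$ and $(\omega,t)\in U$. Hence
$$p_t(\omega)\le e^{-cn}/|J|\qquad\text{for }(\omega,t)\in U.\tag{6}$$
The open sets $\{(\omega,a)\in U\}$ and $\{(\omega,b)\in U\}$ thus have $\mu_n$-measure at most $nT^2e^{-cn}/|J|$. This tends to $0$, so both sets are $\mu$-null. Countably many such neighbourhoods $U$ cover $\{(\omega,t):\omega(t)<M(\omega)\}$. Therefore
$$\omega(a)=\omega(b)=M(\omega)\qquad\text{for $\mu$-a.e. }(\omega,a,b).\tag{7}$$

### Step 3. The measure $\mu$ represents $D^2M$

Fix $h,k\in H$ and a test function $g$, and put $F_n=\int_0^Tk(t)\,p_t\,dt$. If $\omega$ has a unique maximizer, then (6) and compactness show that $p_t(\omega)\to0$ uniformly outside each neighbourhood of $\sigma(\omega)$. So $F_n\to k(\sigma)$ almost surely, and $|F_n|\le\|k\|_\infty$.

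By (4) and symmetrization,
$$\partial_hF_n=n\int_S\big(k(b)-k(a)\big)\big(h(b)-h(a)\big)\,p_ap_b\,da\,db .$$
Since $h(b)-h(a)=\sqrt{b-a}\,\langle e_{ab},h'\rangle$, applying (3) to $gF_n$ yields
$$\int g\,\langle e_{ab},k'\rangle\langle e_{ab},h'\rangle\,d\mu_n=\mathbb E[g\,\partial_hF_n]=-\mathbb E[F_n\,\partial_h^*g].$$
The function $(a,b)\mapsto\langle e_{ab},h'\rangle$ is bounded and continuous on $S$, including on the diagonal, because $\langle e_{ab},h'\rangle^2\le\int_a^b|h'|^2$. The same holds for $k$. We may therefore pass to the limit:
$$\int g\,\langle e_{ab},k'\rangle\langle e_{ab},h'\rangle\,d\mu=-\mathbb E\big[k(\sigma)\,\partial_h^*g\big].\tag{8}$$
This is exactly (1) for the measure defined by the Bochner integral
$$D^2M(A)=\int_{A\times S}e_{ab}\otimes e_{ab}\,d\mu .\tag{9}$$
The integrand has norm $1_{\{a<b\}}$, so
$$|D^2M|(A)\le\mu\big(A\times\{a<b\}\big)\le\mathbb EM.\tag{10}$$
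By Fubini's theorem, a kernel is given for $s\neq t$ by
$$D^2_{s,t}M(A)=\int_{A\times S}e_{ab}(s)\,e_{ab}(t)\,d\mu.\tag{11}$$
These measures are finite, since the integrand is at most $1/|t-s|$. On the null set $\{s=t\}$ we take the kernel to be zero. This proves (a).

Now let $A=\{\sigma=\tau\}$ be the set of paths with a unique maximizer. Then $\mathbb P(A)=1$, while $|D^2M|(A)=0$ by (7) and (10). This proves (c). ∎

Two further statements in [9] can be read off. Taking $k(t)=t$ in (8) shows that $\sigma$ is $BV$. By (7) and (11), for $s<t$ the measure $D^2_{s,t}M$ is concentrated on paths with one maximizer in $[0,s]$ and another in $(t,T]$.

## 4. The formula: proof of (b)

For $0<t<T$ and $x\in\mathbb R$, put
$$\rho_t(x)=-\mathbb E\big[1_{\{\Delta_t>x\}}\,\partial_h^*g\big].$$
This is continuous in $x$, because $\Delta_t$ has no atoms. We show that both sides of (2) equal $\rho_t(0)$.

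**The right side.** We use the usual density argument of Malliavin calculus [5, §2.1]. Let $\varphi\in C_c(\mathbb R)$ and $\Phi(y)=\int_{-\infty}^y\varphi$. By (3) applied to $g\,\Phi(\Delta_t)$, and by Fubini's theorem,
$$\mathbb E\big[\varphi(\Delta_t)\,g\,\partial_h\Delta_t\big]=-\mathbb E\big[\Phi(\Delta_t)\,\partial_h^*g\big]=\int_{\mathbb R}\varphi(x)\,\rho_t(x)\,dx .$$
So $\rho_t$ is a continuous version of $l_t(x)\,\mathbb E[g\,\partial_h\Delta_t\mid\Delta_t=x]$. Since $\partial_h\Delta_t=h(\sigma_{[t,T]})-h(\sigma_{[0,t]})$, the right side of (2) is $\rho_t(0)$.

**The left side.** Let $m(t)=\int e_{ab}(t)\,d\mu$. Then $\int_0^Tm(t)\,dt\le\sqrt T\,\mathbb EM$. Hence $m(t)<\infty$ outside a null set, which does not depend on $g$ or $h$. For such $t$, by (11) and Fubini's theorem, the left side of (2) equals
$$L(t)=\int g\,e_{ab}(t)\,\langle e_{ab},h'\rangle\,d\mu=\int_{\{a\le t<b\}}g\,\frac{h(b)-h(a)}{b-a}\,d\mu .$$

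Suppose first that $h'$ is bounded. The last integral is then defined for every $t$, and is bounded and right-continuous in $t$ by dominated convergence. Since $\{\Delta_t>0\}=\{\sigma>t\}$, the same is true of
$$\rho_t(0)=-\mathbb E\big[1_{\{\sigma>t\}}\,\partial_h^*g\big].$$
Identity (8) says that $\int_0^Tk'(t)L(t)\,dt=\int_0^Tk'(t)\rho_t(0)\,dt$ for all $k\in H$. By right-continuity, $L(t)=\rho_t(0)$ for every $t\in(0,T)$.

Finally, fix $t$ with $m(t)<\infty$. Both $L(t)$ and $\rho_t(0)$ are linear in $h'$, with
$$|L(t)|\le\|g\|_\infty\,m(t)\,\|h'\|_2,\qquad |\rho_t(0)|\le\big(\sqrt T\operatorname{Lip}(g)+\|g\|_\infty\big)\|h'\|_2 .$$
So the equality extends by density to all $h\in H$. This completes the proof of Theorem 1. ∎

## 5. The exact total variation: proof of Theorem 2

**There is no third maximizer.** Let $I,J,K\subseteq[0,T]$ be disjoint compact intervals, in increasing order, with endpoints in $T\mathbb Q$. Put
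$$Z=|M_J-M_I|+|M_K-M_J| .$$
The vector $(M_J-M_I,\,M_K-M_J)$ is the sum of two independent vectors: the pair of increments of $W$ across the two gaps, and a function of the increments inside $I$, $J$ and $K$. The first is a nondegenerate Gaussian vector. So the sum has a bounded density on $\mathbb R^2$, and $\mathbb P(Z\le\varepsilon)=O(\varepsilon^2)$.

The function $G=(1-Z/\varepsilon)^+$ is bounded and $(4/\varepsilon)$-Lipschitz, and
$$|\partial_{r_t}G|\le(4T/\varepsilon)\,1_{\{Z\le\varepsilon\}} .$$
Letting $n\to\infty$ in (5) gives
$$\mu(Z=0)\le\int G\,d\mu\le\mathbb E\big[(M+4T/\varepsilon)\,1_{\{Z\le\varepsilon\}}\big],$$
and the right side tends to $0$ with $\varepsilon$. A path with three maximizers has $Z=0$ for one of the countably many triples $I,J,K$. Hence $\mu$-almost every path has at most two maximizers.

**The polar decomposition.** Together with (7), this shows that $(a,b)=(\sigma(\omega),\tau(\omega))$ holds $\mu$-almost everywhere on $\{a<b\}$. Let $\nu(A)=\mu(A\times\{a<b\})$. Then $\nu$-almost every path has exactly two maximizers, and (9) becomes
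$$D^2M=(e_{\sigma\tau}\otimes e_{\sigma\tau})\,\nu .$$
The density has norm one, so $|D^2M|=\nu$.

**The mass.** By (10), $\nu(\Omega)\le\mathbb EM$. For the reverse inequality, take the orthonormal functions $h_i'=e_{(i-1)T/N,\;iT/N}$, $1\le i\le N$. Then $W^{N}=\sum_i\hat h_i\,h_i$ is the polygonal interpolation of $W$ with mesh $T/N$. Bessel's inequality and (8), with $g=1$ and $h=k=h_i$, give
$$\nu(\Omega)\ge\sum_{i=1}^N\int\langle e_{ab},h_i'\rangle^2\,d\mu=\sum_{i=1}^N\mathbb E\big[h_i(\sigma)\,\hat h_i\big]=\mathbb E\big[W^N(\sigma)\big].$$
As $N\to\infty$, we have $W^N(\sigma)\to W_\sigma=M$ and $|W^N(\sigma)|\le\|W\|_\infty$. By dominated convergence, $\nu(\Omega)\ge\mathbb EM$. ∎
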